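# Real-Time Feedback-Based Optimization of Distribution Grids: The Minimax Tracking Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how closely distributed energy resources (DERs) can follow the saddle point of a time-varying regularized Lagrangian when they are coordinated by measurements and one-way broadcasts. The tracking bound of Bernstein and Dall'Anese is quadratic in the ratio of network sensitivity to regularization, and we show that no step size lets their algorithm avoid this. Broadcasting extrapolated multipliers makes the dependence linear, requires no additional communication, and removes their regularity assumption on aggregations. For all values of the sensitivity, the two regularization factors, the drift, and the measurement error, the resulting bound is optimal up to absolute constants among controllers in which each DER hears the sensors that it influences. When the dual regularization does not exceed the primal one, it is optimal among all broadcast controllers. As the dual regularization vanishes, the leading constant is exact.

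## I. Introduction

This paper is concerned with the accuracy of *real-time feedback optimization* in distribution grids. In the framework of Bernstein and Dall'Anese [1], an operator measures voltages, currents, and substation powers, updates a vector of multipliers, and broadcasts it. Each DER, or aggregation of DERs, then takes one local step. The target is the saddle point of a Lagrangian with primal and dual regularization factors $r_p,r_d>0$, and it moves by at most $\sigma$ per sampling period. The main result of [1] (Theorem 3 and Corollary 1 there) bounds the distance to this target. It leaves three issues open:

*c1)* Let $G$ bound the norm of the sensitivity matrix, let $L$ be the Lipschitz constant of the cost gradients, and set $r:=\min\{r_p,r_d\}$. The coefficient of $\sigma$ in the bound is at least $(L+2G)^2/r^2$. This is very large, because $r$ must be small to limit the regularization bias.

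*c2)* The dual function of each disaggregation problem is assumed to be locally strongly concave. This fails already for devices with box constraints and linear costs.

*c3)* There is no lower bound to indicate what a better controller could achieve.

We address all three. With exact measurements, the smallest worst-case asymptotic error is, up to absolute constants,

$$\sigma\left(1+\frac{G}{r_d}+\min\left\{\frac{G^2}{r_pr_d},\ \frac{G}{r_p^{3/4}r_d^{1/4}}\right\}\right). \tag{1}$$

The controller classes and the effect of measurement errors are given in Section V.

The analysis in [1] descends from [2], [3]. Its extensions to nonlinear constraints [4] and to decision-dependent noise [5] retain step sizes of order $r/G^2$. A continuous-time analysis of regularized primal-dual tracking appears in [6].

Our iteration is a measurement-based form of the Chambolle–Pock method [7], with the gradient term of Condat [8] and Vũ [9]. We use a variant of the metric of He and Yuan [10]. For static problems, the linear dependence on the condition number is known [7], and so is its optimality in an oracle model [11]. An online version of the method, with regret guarantees, was developed by Valkonen [12], and contractive methods are known to track [13]. A bound linear in $G/r$ is therefore to be expected. The new content is the law (1), its optimality, and its leading constant.

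The closest lower bound is that of Madden, Becker, and Dall'Anese [14], for time-varying minimization by linear-span methods. From it we borrow the idea of a chain whose front advances once per period. Our use of limited information flow follows [15], and the moving star follows [16].

The contributions are as follows:

*i)* A finite-time tracking bound for step sizes of order $1/(L+G)$, with no smoothness assumption on aggregations and no constraint qualification (Theorem 1 and Corollary 1).

*ii)* A proof that the algorithm of [1] has quadratic worst-case error for every step size (Proposition 1).

*iii)* Matching upper and lower bounds, both for the setpoints and for the primal-dual pair (Theorem 2). The lower bounds allow unlimited memory and computation.

*iv)* The exact leading term $(G\sigma+e)/r_d$ for small $r_d$, where $e$ bounds the measurement error (Theorem 3).

## II. Preliminaries and System Model

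*Notation:* $\|\cdot\|$ is the Euclidean norm or the induced matrix norm. Minima of vectors and the positive part $[\cdot]_+$ are taken entry-wise. For a closed convex set $\mathcal X$, $\mathrm{proj}_{\mathcal X}$ is the projection and $\iota_{\mathcal X}$ is the indicator function, with values $0$ and $+\infty$. The superscript $(k)$ refers to the $k$th sampling instant.

### A. DER Model

A *unit* $j$ is either one DER or an aggregation. Its setpoint $x_j\in\mathbb R^2$ consists of real and reactive power. If only real power is controlled, we treat $x_j$ as a scalar.

For one DER with cost $f_j^{(k)}$ and operating region $\mathcal X_j^{(k)}$, let $F_j^{(k)}:=f_j^{(k)}+\iota_{\mathcal X_j^{(k)}}$. For an aggregation of devices indexed by $i$, let

$$F_j^{(k)}(x_j):=\iota_{\mathcal X_j^{(k)}}(x_j)+\min\Big\{\sum_i f_i^{(k)}(x_i'):\ x_i'\in\mathcal X_i^{(k)},\ \sum_i x_i'=x_j\Big\}, \tag{2}$$

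where $\mathcal X_j^{(k)}$ is the Minkowski sum of the device regions or a compact convex inner approximation of it.

**Assumption 1.** Each $F_j^{(k)}$ is closed and convex, and its domain $\mathcal X_j^{(k)}$ is nonempty and compact.

This holds whenever the device costs are convex and continuous and the device regions are nonempty, convex, and compact.

### B. Network Model

Stack the linearized voltage, current, and substation constraints of [1] as $Ax+b^{(k)}\le0$, where $x$ collects the setpoints and $A_j$ is the block of columns of unit $j$. The vector $b^{(k)}$ contains the limits and the unknown loads. While $x^{(k)}$ is in force, the sensors report

$$\hat y^{(k)}=Ax^{(k)}+b^{(k)}+w^{(k)}. \tag{3}$$

The error $w^{(k)}$ includes noise, model mismatch, and imperfect actuation.

We assume $\|A\|\le G$. In the notation of [1], one may take $G=\sqrt5\max\{G_v,G_0,G_L\}$, and $\|w^{(k)}\|^2\le2e_v^2+2e_0^2+e_L^2$.

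The substation constraints can be switched off. We therefore let $\mathcal C^{(k)}$ be the cone of nonnegative multiplier vectors that vanish on the rows switched off at time $k$. This cone is known to all agents.

## III. Feedback-Based Dynamic Optimization

### A. The Target Trajectory

As in [1], the target $z^{(k,\star)}=(x^{(k,\star)},d^{(k,\star)})$ is the unique solution of

$$\max_{d\in\mathcal C^{(k)}}\min_x\ \sum_jF_j^{(k)}(x_j)+\langle d,Ax+b^{(k)}\rangle+\frac{r_p}{2}\|x\|^2-\frac{r_d}{2}\|d\|^2. \tag{4}$$

Its drift is $\sigma^{(k)}:=\|z^{(k+1,\star)}-z^{(k,\star)}\|$.

**Assumption 2.** For all $k\ge0$, $\sigma^{(k)}\le\sigma$ and $\|w^{(k)}\|\le e$.

Nothing else restricts how the costs, regions, and loads change.

### B. Real-Time Algorithm

Write $F_j^{(k)}=\varphi_j^{(k)}+\psi_j^{(k)}$, where $\varphi_j^{(k)}$ is convex with an $L$-Lipschitz gradient on the whole space and $\psi_j^{(k)}$ is closed and convex. The choice $\varphi_j^{(k)}=0$ for all units, with $L=0$, is always available. We call it the *proximal version*.

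Fix step sizes $\alpha>0$ and $0<\beta\le1/r_d$, and set $\theta:=1-\beta r_d$. The following steps are executed at each time $k$.

**[S1]** The operator reads $\hat y^{(k)}$, computes

$$d^{(k+1)}=\mathrm{proj}_{\mathcal C^{(k)}}\big\{d^{(k)}+\beta(\hat y^{(k)}-r_dd^{(k)})\big\}, \tag{5}$$

and broadcasts $\tilde d^{(k+1)}:=d^{(k+1)}+\theta(d^{(k+1)}-d^{(k)})$.

**[S2]** Each unit computes and commands

$$x_j^{(k+1)}=\arg\min_{x_j}\ \psi_j^{(k)}(x_j)+\big\langle\nabla\varphi_j^{(k)}(x_j^{(k)})+A_j^{\mathsf T}\tilde d^{(k+1)},x_j\big\rangle+\frac{r_p}{2}\|x_j\|^2+\frac{\|x_j-x_j^{(k)}\|^2}{2\alpha}. \tag{6}$$

Three features should be noted.

1. As in [1], each period uses one measurement and one broadcast, and $x_j^{(k+1)}\in\mathcal X_j^{(k)}$.
2. For a single DER with $\varphi_j^{(k)}=f_j^{(k)}$, step (6) is a projected-gradient step. An aggregation takes $\varphi_j^{(k)}=0$ and substitutes (2) into (6). One local convex program then gives both the aggregate setpoint and its disaggregation, in place of the program in step [S2b.3] of [1].
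3. Step (6) starts from the commanded setpoint rather than the measured output. Actuation errors, including those caused by error diffusion for discrete devices, therefore enter only through $w^{(k)}$.

## IV. Performance Analysis

Let $z^{(k)}:=(x^{(k)},d^{(k)})$ and $q:=\theta/\beta=1/\beta-r_d$. Put $\bar\sigma^{(k)}:=\max\{\sigma^{(k-1)},\sigma^{(k)}\}$, with $\sigma^{(-1)}:=0$. The perturbation at time $k$ is measured by

$$Q^{(k)}:=\Big(\frac{1}{\alpha^2r_p}+L+10q\Big)(\bar\sigma^{(k)})^2+\frac{1}{r_d}\Big(\|w^{(k)}\|+(G+\sqrt2\,q)\bar\sigma^{(k)}\Big)^2. \tag{7}$$

**Theorem 1.** *Let Assumption 1 hold, and suppose that for some $\mu\in(0,1)$*

$$\frac1\alpha\ge L+\frac{\beta G^2}{\mu^2}. \tag{8}$$

*Set $\gamma:=\min\{\alpha r_p,\beta r_d\}$, $c:=[1+(1-\mu)\gamma]^{-1}$, and*

$$W^{(k)}:=2c^k\Big(\frac{\|x^{(0)}-x^{(0,\star)}\|^2}{\alpha}+\frac{\|d^{(0)}-d^{(0,\star)}\|^2}{\beta}\Big)+\sum_{i=0}^kc^{k-i}Q^{(i)}.$$

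*Then, for every $k\ge0$,*

$$\begin{aligned}\|x^{(k+1)}-x^{(k+1,\star)}\|&\le\bar\sigma^{(k)}+\sqrt{\frac{\alpha W^{(k)}}{(1-\mu)(1+\alpha r_p)}},\\ \|d^{(k+1)}-d^{(k+1,\star)}\|&\le2\bar\sigma^{(k)}+\sqrt{\frac{\beta W^{(k)}}{1-\mu}}.\end{aligned} \tag{9}$$

Under Assumption 2, let $Q$ denote (7) evaluated at $\sigma$ and $e$. Summing the geometric series gives

$$\overline W:=\limsup_{k\to\infty}W^{(k)}\le\Big(1+\frac{1}{(1-\mu)\gamma}\Big)Q. \tag{10}$$

**Corollary 1.** *Let Assumptions 1 and 2 hold, and take $\alpha=\beta=1/\Lambda$ with $\Lambda:=L+2G+r_d$. Then*

$$\limsup_{k\to\infty}\|z^{(k)}-z^{(k,\star)}\|\le\frac{17\Lambda\sigma+4e}{r}. \tag{11}$$

For comparison, the contraction factor $c_0$ of [1] satisfies $c_0^2\ge1-2\alpha r+\alpha^2(L+2G)^2$. The coefficient $1/(1-c_0)$ in its asymptotic bound is thus at least $(L+2G)^2/r^2$. It multiplies both $\sigma$ and the actuation error.

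Take $G=1$, $L=0$, and the values $r_p=10^{-3}$, $r_d=10^{-4}$ used in [1]. That coefficient is then at least $4\times10^8$, while the coefficient of $\sigma$ in (11) is about $3.4\times10^5$.

The loss in [1] is not an artifact of the proof. For individual DERs and exact measurements, its algorithm consists of (5) with $\beta=\alpha$, followed by

$$x^{(k+1)}=\mathrm{proj}_{\mathcal X^{(k)}}\big\{x^{(k)}-\alpha\big(\nabla f^{(k)}(x^{(k)})+r_px^{(k)}+A^{\mathsf T}d^{(k+1)}\big)\big\}. \tag{12}$$

**Proposition 1.** *Let $r_p=r_d=r$, $G\ge4r$, $\sigma>0$, and $e=0$. For every $\alpha>0$, there are a problem with linear costs satisfying Assumptions 1 and 2, and an initial point, for which the algorithm (5), (12) has*

$$\limsup_{k\to\infty}\|z^{(k)}-z^{(k,\star)}\|\ge\frac{\sigma G^2}{12r^2}.$$

All proofs are in the Appendix.

## V. Fundamental Limits

Fix $G,r_p,r_d>0$ and $\sigma,e\ge0$. An *instance* consists of a matrix $A$ of any size with $\|A\|\le G$, an initial point, and data satisfying Assumptions 1 and 2.

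A *broadcast controller* is any collection of deterministic rules with the following information pattern.

- The estimate $d^{(k+1)}$ is a function of $\hat y^{(0)},\dots,\hat y^{(k)}$.
- The setpoint $x_j^{(k+1)}\in\mathcal X_j^{(k)}$ is a function of these measurements and of $F_j^{(0)},\dots,F_j^{(k)}$.

The rules may depend on $A$, the initial point, and all the parameters. The controller is *local* if unit $j$ uses only the measurements of rows on which $A_j$ is nonzero. The algorithm of Section III and the algorithm (5), (12) are both local.

Define

$$\mathcal E^{\rm bc}:=\inf_{\text{broadcast controllers}}\ \sup_{\text{instances}}\ \limsup_{k\to\infty}\|z^{(k)}-z^{(k,\star)}\|.$$

Define $\mathcal E^{\rm loc}\ge\mathcal E^{\rm bc}$ in the same way for local controllers. A subscript $x$ means that only $\|x^{(k)}-x^{(k,\star)}\|$ is counted. Finally, set

$$g:=\frac{G}{\sqrt{r_pr_d}},\qquad\omega:=\max\Big\{1,\sqrt{\frac{r_d}{r_p}}\Big\},\qquad K:=\min\{g^2,g\sqrt\omega\},\qquad\Delta:=G\sigma+e,$$

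$$\Phi_x:=(1+K)\sigma+\frac{\min\{1,g\}}{\sqrt{r_pr_d}}\,e,\qquad\Phi:=\Phi_x+\frac{\Delta}{r_d}.$$

For $e=0$, $\Phi$ agrees with (1) within a factor of two.

**Theorem 2.** *The following hold for all parameter values.*

*(i) On every instance, the proximal version with $\alpha=1/(4Kr_p)$ and $\beta=K/(g^2r_d)$ satisfies*

$$\limsup_{k\to\infty}\|x^{(k)}-x^{(k,\star)}\|\le17\,\Phi_x,\qquad\limsup_{k\to\infty}\|z^{(k)}-z^{(k,\star)}\|\le50\,\Phi.$$

*(ii) $\mathcal E_x^{\rm loc}\ge10^{-4}\Phi_x$ and $\mathcal E^{\rm loc}\ge10^{-4}\Phi$.*

*(iii) The bounds in (ii) also hold for $\mathcal E_x^{\rm bc}$ and $\mathcal E^{\rm bc}$ if $r_d\le r_p$ or $\omega\ge g^2$. In the remaining range $1<\omega<g^2$, they hold with an additional factor $g^{-1/4}$.*

The step sizes in (i) do not depend on $\sigma$ or $e$, and one choice is order-optimal for both error measures. When the dual regularization is small, the constant can be identified as well.

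**Theorem 3.** *If $\mu_0:=\max\{(r_d/r_p)^{1/8},(r_d/G)^{1/2}\}\le1/2$, then*

$$\frac{G\sigma+e}{r_d}\le\mathcal E^{\rm bc}\le\mathcal E^{\rm loc}\le(1+15\mu_0)\,\frac{G\sigma+e}{r_d}.$$

*The upper bound is attained by the proximal version with $\alpha=\mu_0^3/G$ and $\beta=1/(\mu_0G)$. The lower bound holds for all parameter values.*

The lower bounds have two sources. First, a DER that is forced to move lags by one period, and the operator cannot distinguish this lag from a change of load. This produces the term $G\sigma$. Second, information can take many periods to reach the DERs that need it. This produces the exponents $3/4$ and $1/4$ in (1). Both constructions use only zero costs and real-power intervals.

## VI. Concluding Remarks

This paper replaced the quadratic tracking bound of [1] by a bound that is minimax optimal up to absolute constants, under weaker assumptions and with the same communication. As in [1], the error is measured from the regularized saddle point.

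Two questions remain open. In the range $1<\omega<g^2$, we do not know whether a nonlocal controller can outperform local ones, although Theorem 2 limits the gain to $O(g^{1/4})$. We have also identified the exact leading constant only in the regime of Theorem 3.

## Appendix

### A. Proof of Theorem 1

Let $p:=1/\alpha$ and $z^{(-1,\star)}:=z^{(0,\star)}$. We measure the dual error from $m^{(k)}:=\min\{d^{(k-1,\star)},d^{(k,\star)}\}$ rather than from the saddle point. This avoids a cross term that would contribute $G\sigma/r_p$ to the bound. Set

$$u^{(k)}:=x^{(k)}-x^{(k-1,\star)},\qquad v^{(k)}:=d^{(k)}-m^{(k)},\qquad V_k:=\|(u^{(k)},v^{(k)})\|_M^2,$$

where $\|(u,v)\|_M^2:=p\|u\|^2+2\theta\langle Au,v\rangle+q\|v\|^2$. Condition (8) gives $\theta^2G^2\le\mu^2pq$. Hence

$$(1-\mu)(p\|u\|^2+q\|v\|^2)\le\|(u,v)\|_M^2\le(1+\mu)(p\|u\|^2+q\|v\|^2). \tag{13}$$

Fix $k$. Write $(x^\star,d^\star)$ for $z^{(k,\star)}$, and write $(u,v)$ and $(u',v')$ for the errors at times $k$ and $k+1$. Define

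$$\delta_u:=u-u',\quad\delta_v:=v-v',\quad\xi:=x^\star-x^{(k-1,\star)},$$
$$a_-:=d^\star-m^{(k)},\quad a_+:=d^\star-m^{(k+1)},\quad a:=a_--a_+,\quad\epsilon:=\theta a-a_+,$$
$$t:=d^{(k+1)}-d^\star+\theta a=v'+\epsilon.$$

We have $0\le a_\pm\le d^\star$, and $\xi$ and $a_\pm$ have norm at most $\bar\sigma^{(k)}$. Since $\langle a_-,a_+\rangle\ge0$, it follows that $\|a\|\le\sqrt2\,\bar\sigma^{(k)}$ and $\|\epsilon\|\le\sqrt5\,\bar\sigma^{(k)}$. Moreover,

$$x^{(k)}-x^{(k+1)}=\delta_u-\xi,\qquad d^{(k)}-d^{(k+1)}=\delta_v-a,\qquad\tilde d^{(k+1)}-d^\star=t-\theta\delta_v.$$

*Dual step.* The vector $\bar d:=d^\star-\theta a$ is nonnegative and vanishes wherever $d^\star$ does. Thus $\bar d\in\mathcal C^{(k)}$, and $t=d^{(k+1)}-\bar d$. The projection inequality for (5) gives

$$\langle\hat y^{(k)}-r_dd^{(k+1)}+q(d^{(k)}-d^{(k+1)}),\,t\rangle\ge0.$$

Let $n:=r_dd^\star-Ax^\star-b^{(k)}$. On the rows that are switched on, optimality gives $n_i\ge0$ and $n_id_i^\star=0$. Hence $\langle n,\bar d\rangle=0$ and $\langle n,t\rangle\ge0$. Adding the two inequalities and using $q-\theta r_d=\theta q$, we obtain

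$$r_d\|t\|^2\le\langle Au+q\delta_v+h,\,t\rangle,\qquad h:=w^{(k)}-A\xi-\theta qa. \tag{14}$$

*Primal step.* Let $\varphi:=\sum_j\varphi_j^{(k)}$. Cocoercivity of $\nabla\varphi$ and Young's inequality give

$$\langle\nabla\varphi(x^{(k)})-\nabla\varphi(x^\star),u'\rangle\ge-\frac L4\|\delta_u-\xi\|^2.$$

Compare the optimality conditions of (6) and (4), using the monotonicity of $\partial\psi_j^{(k)}$. This yields

$$r_p\|u'\|^2\le\langle p(\delta_u-\xi)-A^{\mathsf T}(t-\theta\delta_v),\,u'\rangle+\frac L2\big(\|\delta_u\|^2+\|\xi\|^2\big). \tag{15}$$

*Summation.* Add (14) and (15) and multiply by two:

$$\begin{aligned}2r_p\|u'\|^2+2r_d\|t\|^2\le{}&2\langle(\delta_u,\delta_v),(u',t)\rangle_M+2(1-\theta)\langle A\delta_u,t\rangle\\&-2p\langle\xi,u'\rangle+2\langle h,t\rangle+L\|\delta_u\|^2+L\|\xi\|^2.\end{aligned}$$

Since $t=v'+\epsilon$, the first term on the right equals

$$V_k-V_{k+1}-\|(\delta_u,\delta_v-\epsilon)\|_M^2+q\|\epsilon\|^2.$$

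Completing the square in the second component shows that

$$\|(\delta_u,\delta_v-\epsilon)\|_M^2\ge(p-\theta\beta G^2)\|\delta_u\|^2.$$

For the other terms, Young's inequality and $1-\theta=\beta r_d$ give

$$2(1-\theta)\langle A\delta_u,t\rangle\le(1-\theta)\frac{\beta G^2}{\mu^2}\|\delta_u\|^2+\mu^2r_d\|t\|^2,$$
$$-2p\langle\xi,u'\rangle\le r_p\|u'\|^2+\frac{p^2}{r_p}\|\xi\|^2,\qquad2\langle h,t\rangle\le r_d\|t\|^2+\frac{\|h\|^2}{r_d}.$$

By (8), the total coefficient of $\|\delta_u\|^2$ is nonpositive. The bounds on $\xi$, $a$, and $\epsilon$ now give

$$V_{k+1}+r_p\|u'\|^2+(1-\mu^2)r_d\|t\|^2+q\|\epsilon\|^2\le V_k+Q^{(k)}. \tag{16}$$

*Contraction.* Applying Young's inequality to $v'=t-\epsilon$ gives

$$\beta r_d\,q\|v'\|^2=\theta r_d\|v'\|^2\le r_d\|t\|^2+q\|\epsilon\|^2.$$

The left side of (16) is therefore at least $V_{k+1}+(1-\mu^2)\gamma(p\|u'\|^2+q\|v'\|^2)$. By (13), this is at least $V_{k+1}/c$. Hence $V_{k+1}\le c(V_k+Q^{(k)})$. Bounding $V_0$ by (13), we obtain $V_k+Q^{(k)}\le W^{(k)}$ by induction.

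Finally, (13) and (16) imply

$$(p+r_p)\|u'\|^2+\frac1\beta\big(\theta\|v'\|^2+(1-\theta)\|t\|^2\big)\le\frac{W^{(k)}}{1-\mu}.$$

Since $u'=x^{(k+1)}-x^\star$, the first bound in (9) follows. For the second, use convexity of the squared norm and the identity

$$\theta v'+(1-\theta)t=d^{(k+1)}-d^\star+\theta\big(\theta a_++(1-\theta)a_-\big).$$

The last term has norm at most $\bar\sigma^{(k)}$. Passing from $d^\star$ to $d^{(k+1,\star)}$ adds at most another $\bar\sigma^{(k)}$. ∎

### B. Proof of Corollary 1

Condition (8) holds with $\mu=1/2$, and $\gamma=r/\Lambda\le1$. Since $L\le\Lambda$, $q\le\Lambda$, and $G+\sqrt2q\le2\Lambda$,

$$rQ\le12\Lambda^2\sigma^2+(e+2\Lambda\sigma)^2\le(e+4\Lambda\sigma)^2.$$

By (10), $\overline W\le3\Lambda Q/r$. The bounds (9) then give an asymptotic error of at most $\sqrt5\,\sigma+\sqrt{12}\,(e+4\Lambda\sigma)/r$, which implies (11). ∎

### C. Proof of Proposition 1

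Put $\varepsilon:=\alpha r$.

Suppose first that $\alpha\le12r/G^2$, so that $\varepsilon<1$. Take one scalar DER with $A=0$, $b^{(k)}=-1$, $f^{(k)}(x)=-r\sigma kx$, $\mathcal X^{(k)}=[0,(k+1)\sigma]$, and $z^{(0)}=0$. Then $x^{(k,\star)}=k\sigma$ and $x^{(k+1)}=(1-\varepsilon)x^{(k)}+\varepsilon k\sigma$. The error tends to $\sigma/\varepsilon\ge\sigma G^2/(12r^2)$.

Now let $\alpha>12r/G^2$, and identify $\mathbb R^2$ with $\mathbb C$. We need $a\in[-G,G]$, $\kappa\in\mathbb C$, and $\phi\in\mathbb R$ such that

$$\kappa(e^{\mathrm j\phi}-1+\varepsilon)=\alpha a,\qquad(1-\varepsilon)\cos\phi-\alpha a\,\Re\kappa=1. \tag{17}$$

- If $\varepsilon\le1$, take $\cos\phi=1-2\varepsilon$ and $\alpha^2a^2=\varepsilon(3-2\varepsilon)(4-3\varepsilon)$. The first equation defines $\kappa$ and gives $\Re\kappa=-\alpha a/(4-3\varepsilon)$, so the second holds. Also $a^2\le12r/\alpha<G^2$.
- If $\varepsilon>1$, take $\phi=\pi$, $\kappa=1$, and $\alpha a=\varepsilon-2$. Then $|a|\le r$.

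For $R>0$, let $d^\star\in\mathbb R^2$ have both entries larger than $|\kappa|R$. Take

$$A=aI_2,\qquad b^{(k)}=rd^\star,\qquad f^{(k)}(x)=-a\langle d^\star,x\rangle,\qquad\mathcal X^{(k)}=[-R,R]\,e^{\mathrm j(k+1)\phi}.$$

The saddle point is $(0,d^\star)$ at all times. By (17), the sequences $x^{(k)}=Re^{\mathrm jk\phi}$ and $d^{(k)}=d^\star+\kappa x^{(k)}$ solve (5) and (12). The error is at least $R$, and $R$ is arbitrary. ∎

### D. Upper Bounds in Theorems 2 and 3

*Theorem 2(i), case $g\ge1/2$.* The step sizes satisfy $\beta r_d\le1$, and (8) holds with $\mu=1/2$. We have $K\ge1/4$ and $4K^2\ge g^2$. Thus $\gamma=1/(4K)$ and $\overline W\le(1+8K)Q$.

If $K=g^2$, then $q=0$. Otherwise $K=g\sqrt\omega$, and $r_d\le\omega^2r_p$ gives

$$\max\Big\{q,\frac{q^2}{r_d}\Big\}\le\frac{1}{\beta^2r_d}=\frac{g^2r_d}{\omega}\le r_pK^2.$$

In both cases $Q\le30r_pK^2\sigma^2+2\Delta^2/r_d$, so

$$\sqrt Q\le5.5\sqrt{r_p}\,K\sigma+1.5\,\Delta/\sqrt{r_d}. \tag{18}$$

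Since $\beta(1+8K)\le12\beta K\le12\omega/r_d$, the bounds (9) show that the asymptotic primal and dual errors are at most

$$\sigma+2\sqrt{Q/r_p}\qquad\text{and}\qquad2\sigma+5\sqrt{\omega Q/r_d},$$

respectively.

Because $\min\{1,g\}\ge1/2$ and $\min\{g,g^2\}\le K$, we have $\Delta/\sqrt{r_pr_d}\le2(\Phi_x-\sigma)$. Then (18) gives $\sqrt{Q/r_p}\le8.5(\Phi_x-\sigma)$, and the primal error is at most $17\Phi_x$.

If $r_d>r_p$, then $\omega/r_d\le1/r_p$, and the dual error is at most $43\Phi_x$. If $r_d\le r_p$, then $\omega=1$ and $K\le g$. In this case (18) gives $\sqrt{Q/r_d}\le7\Delta/r_d$, and the dual error is at most $35\Phi$. The joint bound follows from $17^2+43^2<50^2$.

*Theorem 2(i), case $g<1/2$.* Here $K=g^2$ and $\theta=0$. Write $U_k:=\|x^{(k)}-x^{(k,\star)}\|$. Nonexpansiveness of (5) and (6) gives

$$\|d^{(k+1)}-d^{(k,\star)}\|\le\frac{GU_k+e}{r_d},\qquad(1+4g^2)\|x^{(k+1)}-x^{(k,\star)}\|\le5g^2U_k+\frac{ge}{\sqrt{r_pr_d}}.$$

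Therefore

$$\limsup_{k\to\infty}U_k\le\frac{(1+4g^2)\sigma+ge/\sqrt{r_pr_d}}{1-g^2}\le3\Phi_x.$$

The middle expression also shows that the asymptotic dual error is at most $\sigma+3\Delta/r_d$.

*Theorem 3.* Take $\mu=\mu_0$. Then (8) holds, $\gamma=\beta r_d\le\mu$, $q\le\mu G$, and $r_d\le\min\{\mu^8r_p,\mu^2G\}$. Substitution in (7) gives

$$r_dQ\le\big[\mu^2+10\mu^3+(1+\sqrt2\mu)^2\big]\Delta^2\le(1+3\mu)^2\Delta^2.$$

By (10), $\beta\overline W\le\frac{1+\mu}{1-\mu}\,Q/r_d$. Since $\alpha+\beta\le(1+\mu)\beta$ and $\sigma\le\mu^2\Delta/r_d$, the bounds (9) give an asymptotic error of at most

$$\Big[\sqrt5\,\mu^2+\frac{(1+\mu)(1+3\mu)}{1-\mu}\Big]\frac{\Delta}{r_d}\le(1+15\mu)\frac{\Delta}{r_d}.\qquad∎$$

### E. A Lower Bound with Two DERs

In this subsection and the next, no row is switched off. We call a DER *pinned* when its operating region is a single point.

**Lemma 1.** *For all parameter values,*

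$$\mathcal E^{\rm bc}\ge\frac{\Delta}{r_d},\qquad\mathcal E_x^{\rm bc}\ge\max\Big\{\sigma,\ \frac{\min\{1,g\}\,\Delta}{3\sqrt{r_pr_d}}\Big\}.$$

*Proof.* Let $a_1,a_2\ge0$ satisfy $a_1^2+a_2^2\le G^2$. Fix $\sigma'\in[0,\sigma)$, or $\sigma'=0$ if $\sigma=0$, and an integer $P\ge2$. Set

$$\nu_k:=\sigma'\cos(2\pi k/P),\qquad\xi_k:=\sum_{i=0}^k\nu_i,\qquad\xi_{-1}:=0,\qquad B:=a_1\sigma+e.$$

Consider two instances, labeled $\pm$, with $A=[a_1\ \ a_2]$, zero costs, $z^{(0)}=0$, and

$$\mathcal X_1^{(k)}=\{\pm\xi_k\},\qquad\mathcal X_2^{(k)}=[-R,R],\qquad b^{(k)}=B\pm(e-a_1\xi_{k-1}),\qquad w^{(k)}=\mp e.$$

For $R$ large, the saddle points are given by $x_1^{(k,\star)}=\pm\xi_k$ and

$$\big(x_2^{(k,\star)},d^{(k,\star)}\big)=\frac{B\pm(e+a_1\nu_k)}{r_pr_d+a_2^2}\,(-a_2,\ r_p).$$

Their drift is at most $\sigma$ once $P$ is large.

Feasibility forces $x_1^{(k)}=\pm\xi_{k-1}$, so $\hat y^{(k)}=a_2x_2^{(k)}+B$ in both instances. By induction, any broadcast controller produces the same $x_2^{(k)}$ and $d^{(k)}$ in both.

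Consider the times that are multiples of $P$. At these times DER 1 has error $\sigma'$. For each of $x_2$ and $d$, one of the two instances has, infinitely often, an error of at least half the distance between the two targets. Letting $\sigma'\to\sigma$ gives $\mathcal E_x^{\rm bc}\ge\sigma$ and

$$\mathcal E^{\rm bc}\ge\frac{r_p(a_1\sigma+e)}{r_pr_d+a_2^2},\qquad\mathcal E_x^{\rm bc}\ge\frac{a_2(a_1\sigma+e)}{r_pr_d+a_2^2}.$$

Take $(a_1,a_2)=(G,0)$ in the first bound. In the second, take $a_1=G/\sqrt2$ and $a_2=\min\{1,g\}\sqrt{r_pr_d/2}$. ∎

### F. A Lower Bound with Many DERs

**Lemma 2.** *Let $r_d>r_p$ and $K':=\min\{g^2,(g\omega)^{2/3}\}$. Then $\mathcal E_x^{\rm loc}\ge K\sigma/9200$ and $\mathcal E_x^{\rm bc}\ge K'\sigma/9200$.*

*Proof.* We may assume $\sigma>0$. Replace $x$, $d$, $A$, $b$ by $\sqrt{r_p}\,x$, $\sqrt{r_d}\,d$, $A/\sqrt{r_pr_d}$, $b/\sqrt{r_d}$. Both regularization factors become one, and the norm constraint becomes $\|A\|\le g$. A displacement $(\delta_x,\delta_d)$ in the new variables has original squared length

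$$\big(\|\delta_x\|^2+\|\delta_d\|^2/\omega^2\big)/r_p. \tag{19}$$

We use zero costs and $w^{(k)}=0$. The saddle-point conditions are then

$$d=[Ax+b]_+,\qquad x_j=\mathrm{proj}_{\mathcal X_j}\{-(A^{\mathsf T}d)_j\}. \tag{20}$$

*The matrix.* Let $N$ be a multiple of 4, let $\ell$ be an integer with $1\le\ell\le N/4$, and put $\lambda:=1-1/(4\ell)$. There are $N$ scalar DERs, chain rows $C_h$ for $1\le h<N$, and star rows $S_h$ for $1\le h\le N$:

$$(Ax)_{C_h}=4\sqrt{N\ell}\,(x_h-\lambda x_{h+1}),\qquad(Ax)_{S_h}=\frac{2Nx_h-\sum_jx_j}{\sqrt{N\ell}}.$$

Thus $\|A\|^2\le64N\ell+4N/\ell\le68N\ell$.

*The target.* Define

$$\pi_i:=\Big[1-\frac{|i-\ell|}{\ell}\Big]_+\quad(i\in\mathbb Z),\qquad\chi_i:=\frac{1}{2\ell}\sum_{m>i}\lambda^{i-m}\pi_m\quad(i\ge0).$$

We have $\sum_i\pi_i=\ell$ and $\lambda^{2\ell}\ge1/2$. Both sequences therefore take values in $[0,1]$. Also $\chi_i=0$ for $i\ge2\ell-1$, and

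$$\lambda\chi_{i-1}-\chi_i=\frac{\pi_i}{2\ell}\qquad(i\ge1). \tag{21}$$

In particular, consecutive terms of either sequence differ by at most $1/\ell$.

Let $\nu>0$ and $\tau:=\nu\sqrt{N/\ell}$. For $0\le k\le N/2$, set

$$\xi_j^k:=\nu\min\{j,k\},\qquad\eta^k_{C_h}:=\tau\min\{h,k\}\,\chi_{[h-k]_+},\qquad\eta^k_{S_h}:=\tau k\,\pi_{h-k}.$$

Let $\zeta^k$ agree with $\xi^k$ on the entries $j\ge k$ and vanish on the others. Call the rows $C_h$ with $h<k$ *exposed* at time $k$, and call all other rows *hidden*. These vectors have three properties.

(a) For $j>k$, identity (21) and $k+2\ell\le N$ give

$$(A^{\mathsf T}\eta^k)_j=\nu k\Big[4N(\chi_{j-k}-\lambda\chi_{j-k-1})+\frac{2N\pi_{j-k}}{\ell}-1\Big]=-\xi_j^k.$$

This includes $j=N$, where there is no row $C_N$, because $\chi_{N-k}=0$.

(b) On hidden rows, $0\le\eta^k\le[A\zeta^k]_+$. Indeed, $A\zeta^k\ge\tau k\ge\eta^k$ on $C_h$ and $S_h$ for $h\ge k$, while $\eta^k_{S_h}=0$ for $h<k$.

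(c) For $k<N/2$,

$$\|\xi^{k+1}-\xi^k\|\le\nu\sqrt N,\qquad\|\eta^{k+1}-\eta^k\|\le\frac{2N}{\ell}\,\nu\sqrt N.$$

To see the second bound, note that at most $4\ell$ entries of $\eta^k$ change, each by at most $\tau(1+k/\ell)\le\tau N/\ell$.

*An episode.* Count time from the start of the episode, and consider two scenarios $s\in\{0,1\}$. At time $k\le N/2$, the DERs $j\le k$ are pinned at $s\xi_j^k$, and the others have region $[-\nu N,\nu N]$. The offsets are

$$b^{(k)}=\begin{cases}\min\{0,\eta^k-A\zeta^k\}-sA(\xi^k-\zeta^k)&\text{on hidden rows},\\ s(\eta^k-A\xi^k)&\text{on exposed rows}.\end{cases}$$

By (a), (b), and (20), the saddle point is $s(\xi^k,\eta^k)$.

After time $N/2$, pin all DERs and use offsets $b=d-Ax$. This makes any prescribed pair $(x,d)$ with $d\ge0$ the saddle point. Return that point to the origin along a segment, in a fixed number of steps of admissible length.

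*Indistinguishability.* Fix a local controller and a history preceding the episode. We claim that $x_j^{(k)}$ is the same in both scenarios for all $j\ge k$ and $k\le N/2$. This is clear for $k=0$.

Suppose that the claim holds up to time $k$. Each DER $j<k$ is forced to use $s\nu j$, so the two setpoint vectors differ by $\xi^k-\zeta^k$. The offsets cancel this difference on every hidden row. A DER $j\ge k+1$ appears only in rows that have been hidden at all times up to $k$, and its own data have been the same in both scenarios. It therefore chooses the same $x_j^{(k+1)}$, which proves the claim.

At time $N/2$, at least $N/2$ DERs use identical setpoints in the two scenarios, while each of their targets differs by $\nu N/2$. In one scenario the error is thus at least $\nu N^{3/2}/(4\sqrt2)$. Select that scenario and repeat the episode indefinitely. This defines one instance on which the error recurs infinitely often.

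Suppose that $\|A\|\le g$ and that the dual increments are at most $8\omega\nu\sqrt N$. By (19), the choice $\nu=\sigma\sqrt{r_p/(65N)}$ gives drift at most $\sigma$. In the original variables, the asymptotic setpoint error is then at least

$$\frac{N\sigma}{4\sqrt{130}}\ge\frac{N\sigma}{46}. \tag{22}$$

*Parameters for local controllers.* If $K<400$, the claim follows from Lemma 1. Otherwise, let $N$ be the largest multiple of 4 not exceeding $K/100$, so that $N\ge K/200$. Take $\ell=\lceil N/(4\omega)\rceil\le N/4$. By (c), the dual increments are at most $8\omega\nu\sqrt N$. Moreover,

$$\|A\|^2\le68N+17N^2/\omega\le g^2.$$

Now (22) gives the first bound.

*Parameters for broadcast controllers.* If $K'<400$, Lemma 1 suffices. It also suffices if $\omega^2<g$, because then $g>1$ and $K'\le g$. We may therefore assume $400\le K'\le\omega^2$.

Redefine $\eta^k_{C_h}:=0$ for $h<k$, and treat every row as hidden. Properties (a) and (b) remain true. The entire measurement vector now agrees in the two scenarios, so the indistinguishability argument applies to every broadcast controller.

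One additional dual entry changes in each period, by at most $\tau N/2$. The dual increments are thus at most $3\nu N^{3/2}/\sqrt\ell$. Choose $N$ from $K'$ as before, and take $\ell=\lceil N^2/\omega^2\rceil\le N/4$. The dual increments are at most $3\omega\nu\sqrt N$, and

$$\|A\|^2\le68N+68N^3/\omega^2\le g^2.$$

Then (22) gives the second bound. ∎

### G. Lower Bounds in Theorems 2 and 3

The lower bound of Theorem 3 is contained in Lemma 1.

If $r_d\le r_p$, then $K=\min\{g,g^2\}$, and Lemma 1 gives $\Phi_x\le4\mathcal E_x^{\rm bc}$ and $\Phi\le5\mathcal E^{\rm bc}$.

If $r_d>r_p$, Lemmas 1 and 2 give $\Phi_x\le9204\,\mathcal E_x^{\rm loc}$ and $\Phi\le9205\,\mathcal E^{\rm loc}$. When $\omega\ge g^2$, we have $K'=K$, so the same inequalities hold for broadcast controllers. When $1<\omega<g^2$,

$$K=g\sqrt\omega=g^{1/4}\cdot g^{1/4}(K')^{3/4}\le g^{1/4}\max\{g,K'\}.$$

Lemmas 1 and 2 give $\mathcal E_x^{\rm bc}\ge\max\{g,K'\}\sigma/9200$, which completes the proof of (iii). ∎

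The lower bounds persist if Slater's condition is imposed, as it is in [1]. The data in Lemmas 1 and 2 are uniformly bounded. Attach to each row one further DER with coefficient $-\varepsilon$, a sufficiently large region $[0,R']$, and a sufficiently steep increasing linear cost, all identical across scenarios. The constraints become strictly feasible, and the new DERs have optimal setpoint zero. Each appears in only one row, so the indistinguishability arguments are unchanged. Apply the constructions with $G-\varepsilon$ in place of $G$ and let $\varepsilon\to0$.

## References

[1] A. Bernstein and E. Dall'Anese, "Real-time feedback-based optimization of distribution grids: A unified approach," *IEEE Trans. Control Netw. Syst.*, 2019; arXiv:1711.01627.

[2] E. Dall'Anese and A. Simonetto, "Optimal power flow pursuit," *IEEE Trans. Smart Grid*, 2018.

[3] J. Koshal, A. Nedić, and U. V. Shanbhag, "Multiuser optimization: Distributed algorithms and error analysis," *SIAM J. Optim.*, 2011.

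[4] A. Bernstein, E. Dall'Anese, and A. Simonetto, "Online primal-dual methods with measurement feedback for time-varying convex optimization," *IEEE Trans. Signal Process.*, 2019.

[5] C. K. Lauand and E. Dall'Anese, "Online feedback optimization for constrained stochastic problems with decision-dependent distributions," arXiv:2606.19284, 2026.

[6] M. Vaquero and J. Cortés, "On the regularization of primal-dual dynamics in time-dependent nonconvex optimization," arXiv:2610.19916, 2026.

[7] A. Chambolle and T. Pock, "A first-order primal-dual algorithm for convex problems with applications to imaging," *J. Math. Imaging Vis.*, 2011.

[8] L. Condat, "A primal-dual splitting method for convex optimization involving Lipschitzian, proximable and linear composite terms," *J. Optim. Theory Appl.*, 2013.

[9] B. C. Vũ, "A splitting algorithm for dual monotone inclusions involving cocoercive operators," *Adv. Comput. Math.*, 2013.

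[10] B. He and X. Yuan, "Convergence analysis of primal-dual algorithms for a saddle-point problem: From contraction perspective," *SIAM J. Imaging Sci.*, 2012.

[11] J. Zhang, M. Hong, and S. Zhang, "On lower iteration complexity bounds for the saddle point problems," arXiv:1912.07481, 2019.

[12] T. Valkonen, "Predictive online optimisation with applications to optical flow," arXiv:2002.03053, 2020.

[13] H. Hadiji, S. Sachs, and C. Guzmán, "Tracking solutions of time-varying variational inequalities," arXiv:2406.14059, 2024.

[14] L. Madden, S. Becker, and E. Dall'Anese, "Bounds for the tracking error of first-order online optimization methods," *J. Optim. Theory Appl.*, 2021.

[15] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," in *Proc. ICML*, 2017.

[16] D. Kovalev, E. Gasanov, A. Gasnikov, and P. Richtárik, "Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks," in *Proc. NeurIPS*, 2021.
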